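# A short construction of a bounded Turing complete Beltrami field in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardona, Miranda and Peralta-Salas proved that there is a Turing complete Beltrami field in Euclidean $\mathbb R^3$. We give a short proof that uses only calculus. Our field is an explicit series: a shear flow plus widely spaced copies of one Bessel wave. It has a first integral, so its trajectories can be located by evaluating a single function. The field is bounded and computable, and it simulates every Turing machine step by step.

## 1. The theorem and earlier work

A *Beltrami field* is a vector field $u$ on Euclidean $\mathbb R^3$ with $\operatorname{curl}u=\lambda u$ for a constant $\lambda\ne0$. It is a stationary solution of the Euler equations, with pressure $-|u|^2/2$.

We follow the conventions of [1, §2.1]. A Turing machine has a two-sided tape with finitely many non-blank symbols. A vector field is *Turing complete* if, given a machine $T$, an input tape $\sigma$ and a string $w=(w_{-k},\dots,w_k)$, one can compute a point $p$ and an open set $U$ with the following property:

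> The forward trajectory of $p$ meets $U$ if and only if $T$ halts on $\sigma$ with $w$ in positions $-k,\dots,k$ of its output tape.

**Theorem 1** (Cardona, Miranda and Peralta-Salas [1, Theorem 1]). *There is a Turing complete Beltrami field in $\mathbb R^3$.*

**The known proof.** The only earlier proof I know is that of [1], which is also outlined in the survey [2, §5]. It has four stages:

1. Draw a planar curve for each computation, and build a smooth gradient field that contracts strongly onto these curves.
2. Prove, by an induction with Gronwall estimates, that the simulation survives perturbations that decay fast enough.
3. Replace the potential by an entire function, using a better-than-uniform approximation theorem.
4. Extend its gradient to $\mathbb R^3$ by a global Cauchy–Kovalevskaya theorem for curl.

Other constructions of computing fluids adapt the Riemannian metric to the machine [3, 4, 5] or use an external force [6], so they do not give Theorem 1.

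**What is new.** We write the field down directly, in formula (3) below. A conservation law replaces stages 1 and 2. Each term of the series already solves the equation, so stages 3 and 4 disappear. The proof uses no result from the references.

The conclusion is also stronger than that of [1] in three respects.

- The field is bounded. The field of [1] is not guaranteed to be bounded [1, §6].
- The initial point may be anywhere in a ball of radius $1/20$, whatever the input. In [1, §5] the admissible neighbourhoods shrink as the input grows.
- The simulation survives perturbations of size $10^{-3}/(1+x^2)$ in $\mathbb R^3$. The tolerance in [1, §4.3] concerns the planar field and decays doubly exponentially.

**Borrowed ideas.** Giving each input its own lane, and laying out its computation along that lane, is the idea of [1], where it is credited to Koiran, Cosnard and Garzon [7]. The passage from solutions of the Helmholtz equation to Beltrami fields is classical; see [8] and [9, §2.3]. Using a decaying radial wave to force a local feature of a level set is in the spirit of the barrier method of Nazarov and Sodin [10].

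## 2. The step-by-step statement

Let $\mathbb N=\{0,1,2,\dots\}$, and put $x_n=(20n)^4$ for $n\in\mathbb N$. For $n\ge1$, let $a(n)$ and $b(n)$ be the exponents of $2$ and $3$ in the prime factorization of $n$. Every pair in $\mathbb N^2$ equals $(a(n),b(n))$ for infinitely many $n$.

For $n\ge1$, define the *gate*
$$
B_n=\Big\{(x,y,z):\ |x-x_n|<1,\quad \tfrac14<y-2\pi a(n)<1\Big\},
$$
and call $b(n)$ its *label*. The gates are open, and their $x$-ranges are disjoint and increase with $n$. For $i\in\mathbb N$, put
$$
p_i=(0,2\pi i,0).
$$
The gates, their labels and the points $p_i$ are fixed once and for all. They do not depend on what is being simulated.

**Theorem 2.** *Let $S:\mathbb N\to\mathbb N$ be computable. There is a smooth computable vector field $u$ on $\mathbb R^3$, with $\operatorname{curl}u=u$ and $|u|<4$, that has the following property. For every $i\in\mathbb N$, each forward trajectory starting within distance $1/20$ of $p_i$ meets infinitely many gates, one after another, and the labels of the gates it meets are, in order,*
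$$
i,\ S(i),\ S^2(i),\ \dots
$$

Here "computable" for $u$ means that an algorithm approximates $u$ on any given ball to any given precision.

**Proof of Theorem 1 from Theorem 2.** Write states and tape symbols as natural numbers. A *configuration* is a triple $(T,q,\sigma)$ consisting of a machine, one of its states and a tape. Configurations are finite objects, so we may number them effectively by $\mathbb N$. Let $S$ perform one step of the machine, and let it fix halting configurations. Then $S$ is computable. Take the field $u$ given by Theorem 2.

Given $T$, $\sigma$ and $w$, let $i$ be the number of the initial configuration of $T$ on $\sigma$. Let $p$ be $p_i$, or any rational point within $1/20$ of it. Let $H_w$ be the set of halting configurations whose tape has $w$ in positions $-k,\dots,k$, and put
$$
U=\bigcup_{n:\ b(n)\in H_w}B_n .
$$
One decides whether $b(n)\in H_w$ by inspecting the configuration $b(n)$. Thus $p$ and $U$ are computable without running $T$. Moreover, $p$ depends only on $(T,\sigma)$, and $U$ only on $w$.

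By Theorem 2, the trajectory of $p$ meets $U$ if and only if $S^l(i)\in H_w$ for some $l$. This says exactly that $T$ halts on $\sigma$ with the required output. $\square$

## 3. One Bessel wave

For $X=(x,y)\in\mathbb R^2$, let
$$
K(X)=\frac1{2\pi}\int_0^{2\pi}\cos(x\cos\theta+y\sin\theta)\,d\theta=J_0(|X|).
$$
Differentiation under the integral sign and the inequality $\cos s\ge1-s^2/2$ give
$$
\Delta K+K=0,\qquad |K|\le1,\qquad |\nabla K|\le1,\qquad K(X)\ge1-\tfrac14|X|^2. \tag{1}
$$
We also need the classical decay of $J_0$. For $|X|\ge1$ and every multi-index $\alpha$,
$$
|K(X)|+|\nabla K(X)|\le4|X|^{-1/2},\qquad |\partial^\alpha K(X)|\le C_\alpha|X|^{-1/2}. \tag{2}
$$

For completeness, here is the standard proof of (2). Write $K=j(r)$ with $r=|X|$, so that $j''+j'/r+j=0$. The function
$$
E=r(j^2+j'^2)+jj'+\frac{j^2}{2r}
$$
satisfies $E'=-j^2/(2r^2)\le0$, and $E(1)<4$ by (1). For $r\ge1$ we therefore have
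$$
\tfrac r4(|j|+|j'|)^2\le\tfrac r2(j^2+j'^2)\le E(r)<4 .
$$
This is the first bound. By induction and the differential equation, every $\partial^\alpha K$ is a linear combination of $j$ and $j'$ whose coefficients are polynomials in $x/r$, $y/r$ and $1/r$. This gives the second bound.

## 4. Proof of Theorem 2

In the shear flow $(2\cos y,0,2\sin y)$, the particle starting at $p_i$ moves along the line $y=2\pi i$, $z=0$, and misses every gate. We put a copy of $K$ beside each gate that the particle should visit. This bends its streamline into that gate.

### Step 1. The field

For each $i$, define integers $n_{i,0}<n_{i,1}<\cdots$ as follows. Starting from $n_{i,-1}=0$, let $n_{i,l}$ be the least $n>n_{i,l-1}$ with
$$
a(n)=i,\qquad b(n)=S^l(i).
$$
Put $D_i=\{n_{i,l}:l\ge0\}$ and $D=\bigcup_iD_i$. Then $D_i=\{n\in D:a(n)=i\}$ and $0\notin D$. With $P_n=(x_n,2\pi a(n))$, define
$$
\boxed{\ \psi(X)=2\sin y-\sum_{n\in D}K(X-P_n),\qquad u=(\psi_y,\,-\psi_x,\,\psi).\ } \tag{3}
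$$

On a disc $|X|\le R$ we have $|X-P_n|\ge x_n/2$ as soon as $x_n\ge2R$. By (2), the $n$-th term and its gradient are then at most $n^{-2}$ in size, and each higher derivative is $O(n^{-2})$. So the series converges locally uniformly with all its derivatives. Hence $\psi$ is smooth and $\Delta\psi+\psi=0$. Since $u$ does not depend on $z$,
$$
\operatorname{curl}u=(\psi_y,\,-\psi_x,\,-\Delta\psi)=u,\qquad u\cdot\nabla\psi=\psi_y\psi_x-\psi_x\psi_y=0 .
$$
Thus $u$ is a Beltrami field, and $\psi$ is constant along its trajectories.

To decide whether an integer $n\ge1$ lies in $D$, list $D_{a(n)}$ in increasing order until $n$ is reached or passed. This takes at most $n$ evaluations of $S$. The terms of the series are explicit, and we have just bounded its tail, so $u$ is computable.

### Step 2. Only the nearest wave matters

Given $X=(x,y)$, choose $m\in\mathbb N$ minimizing $|x-x_m|$. For $n\ge1$ with $n\ne m$,
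$$
|X-P_n|\ge|x-x_n|\ge\tfrac12|x_n-x_m|\ge\tfrac12\,20^4(n-m)^4 .
$$
By (2),
$$
\sum_{n\in D\setminus\{m\}}\big(|K|+|\nabla K|\big)(X-P_n)\le2\cdot\frac{4\sqrt2}{400}\sum_{d\ge1}\frac1{d^2}<\frac1{20}.
$$
So at the point $X$ we have
$$
\psi=\begin{cases}2\sin y-K(X-P_m)+e&\text{if }m\in D,\\[2pt] 2\sin y+e&\text{if }m\notin D,\end{cases}
\qquad\text{with}\quad |e|+|\nabla e|<\tfrac1{20}, \tag{4}
$$
where $e$ collects the remaining terms. By (1) and (4), $|u|\le2+\sqrt2+\frac1{20}<4$. In particular, trajectories exist for all time.

### Step 3. The particle stays in its lane

Fix $i$ and write $\eta=y-2\pi i$. Since $2\cos\frac\pi4=2\sin\frac\pi4=\sqrt2$ and $\sqrt2-1-\frac1{20}>0.36$, estimates (1) and (4) give
$$
\psi_y>0.36\ \text{ where }|\eta|\le\tfrac\pi4,\qquad\qquad|\psi|>0.36\ \text{ where }|\eta|=\tfrac\pi4. \tag{5}
$$

Consider a trajectory starting within $1/20$ of $p_i$. At its initial point $m=0\notin D$, so (4) gives $|\psi|<\frac2{20}+\frac1{20}=\frac3{20}$. Since $\psi$ is conserved, (5) shows that the trajectory never reaches $|\eta|=\pi/4$. As $\dot x=\psi_y$, we conclude that
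$$
|\eta|<\tfrac\pi4,\qquad|\psi|<\tfrac15,\qquad\dot x>\tfrac13\qquad\text{for all }t\ge0. \tag{6}
$$

### Step 4. The particle meets exactly the right gates

We claim that the trajectory meets $B_n$ if and only if $n\in D_i$. There are three cases.

- **$a(n)\ne i$.** The gate $B_n$ is disjoint from the lane $|\eta|<\pi/4$, so the trajectory misses it.

- **$a(n)=i$ and $n\notin D$.** On $B_n$ we have $m=n$, so (4) gives $\psi>2\sin\frac14-\frac1{20}>\frac15$ there. By (6), the trajectory misses $B_n$.

- **$n\in D_i$.** By (6), the trajectory reaches $x=x_n$. At that moment $|\eta|<\pi/4<1$, so $K(X-P_n)=K(0,\eta)>\frac34$ by (1). Then (4) and (6) give
$$
2\sin\eta=\psi+K(0,\eta)-e>-\tfrac15+\tfrac34-\tfrac1{20}=\tfrac12 .
$$
Hence $\frac14<\eta<1$, and the particle is in $B_n$.

This proves the claim. Since $x$ increases along the trajectory, the gates $B_{n_{i,0}},B_{n_{i,1}},\dots$ are met one after another. Their labels are $i,S(i),S^2(i),\dots$ by construction. $\square$

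This completes the proof of Theorems 1 and 2.

## 5. Robustness and remarks

In [1], stability under perturbations is a necessary part of the existence proof. Here it is not needed, but it follows in a few lines.

**Proposition 3.** *Let $u$ be the field (3), and let $v$ be a locally Lipschitz vector field on $\mathbb R^3$ with*
$$
|v-u|\le\frac{10^{-3}}{1+x^2}.
$$
*Then each forward trajectory of $v$ starting within $1/20$ of $p_i$ meets exactly the gates $B_n$ with $n\in D_i$, in increasing order. In particular, for the map $S$ used in the proof of Theorem 1, $v$ is Turing complete with the same points and open sets as $u$.*

*Proof.* The field $v$ is bounded, so its trajectories exist for all time. Step 4 applies to any curve that starts within $1/20$ of $p_i$ and satisfies (6). It therefore suffices to prove (6).

As long as $|\eta|\le\pi/4$, (5) gives $\dot x>0.36-10^{-3}>\frac13$. Using $u\cdot\nabla\psi=0$ and $|\nabla\psi|\le|u|<4$, we get
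$$
\Big|\frac{d\psi}{dt}\Big|=|\nabla\psi\cdot(v-u)|\le\frac{0.004}{1+x^2}\le0.012\,\frac{\dot x}{1+x^2}.
$$
Integration gives $|\psi|<\frac3{20}+0.012\,\pi<\frac15$ during this time. By (5), there can be no first time at which $|\eta|=\pi/4$. So (6) holds for all $t\ge0$. $\square$

**Other eigenvalues.** For $\lambda\ne0$, the field $u_\lambda(\xi)=\lambda^{-1}u(\lambda\xi)$, $\xi\in\mathbb R^3$, satisfies $\operatorname{curl}u_\lambda=\lambda u_\lambda$. Its trajectories are those of $u$ multiplied by $\lambda^{-1}$. Rescaling the points and gates in the same way gives a bounded Turing complete Beltrami field for every computable $\lambda\ne0$.

**Scope.** As in [1], the computations are laid out along unbounded trajectories, and evaluating the field to a given precision on a given ball requires finitely many machine steps. Also as in [1], the field has infinite energy. That is true of every nonzero Beltrami field on $\mathbb R^3$ [11]. We make no claim about the speed of the simulation or about compact domains.

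## References

1. R. Cardona, E. Miranda, D. Peralta-Salas, *Computability and Beltrami fields in Euclidean space*, J. Math. Pures Appl. 169 (2023), 50–81. arXiv:2111.03559.
2. R. Cardona, E. Miranda, D. Peralta-Salas, *Towards a Fluid computer*, arXiv:2405.20999.
3. R. Cardona, E. Miranda, D. Peralta-Salas, F. Presas, *Constructing Turing complete Euler flows in dimension 3*, Proc. Natl. Acad. Sci. USA 118 (2021), e2026818118.
4. S. Dyhr, Á. González-Prieto, E. Miranda, D. Peralta-Salas, *Turing complete Navier–Stokes steady states via cosymplectic geometry*, arXiv:2507.07696.
5. K. Cieliebak, Á. González-Prieto, E. Miranda, *Computable functions as Reeb flows*, arXiv:2607.10022.
6. OpenAI, *Universal Computation with Eventually Stationary Navier–Stokes Forcing*, preprint, 2026, github.com/openai/math.
7. P. Koiran, M. Cosnard, M. Garzon, *Computability with low-dimensional dynamical systems*, Theoret. Comput. Sci. 132 (1994), 113–128.
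8. S. Chandrasekhar, P. C. Kendall, *On force-free magnetic fields*, Astrophys. J. 126 (1957), 457–460.
9. A. J. Majda, A. L. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.
10. F. Nazarov, M. Sodin, *On the number of nodal domains of random spherical harmonics*, Amer. J. Math. 131 (2009), 1337–1357.
11. N. Nadirashvili, *Liouville theorem for Beltrami flow*, Geom. Funct. Anal. 24 (2014), 916–921.
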